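# Power Laws from the Information Entropy of a finite system: the integer solution and a Zipf phase

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maximizing Shannon's entropy at a given mean Boltzmann entropy yields a power law when the occupation numbers are treated as real numbers. We solve the problem with integer occupation numbers, for every system size $N$, every non-decreasing statistical weight $\Omega$ and every bound on the mean. The maximal entropy is found to within $O(N^{-1/2}\ln N)$, and every nearly optimal configuration is shown to be close to an explicit staircase.

When averages are taken over agents, Zipf's law holds over a whole range of the mean Boltzmann entropy, without tuning, if and only if $\ln\Omega(e^t)$ is regularly varying of index one.

For a toy model of Cities we obtain the full phase diagram. It also gives the maximal relevance of a sample at every resolution, up to $o(1)$.

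PACS numbers: **89.70.+c, 89.75.-k, 02.50.-r, 05.65.+b**.

Keywords: Power Laws, Zipf's law, Information theory, Maximum entropy, Integer partitions.

## 1. Introduction

Power laws follow from the maximum entropy principle when the mean of a logarithm is held fixed, an idea which goes back to Mandelbrot [1]. Dover [2] gave it a physical reading. If a system keeps the mean Boltzmann entropy $\langle\ln\Omega\rangle$ of its subsystems constant, then

$$p\propto\Omega^{-\lambda}.\tag{1}$$

Related derivations were given by Baek, Bernhardsson and Minnhagen [3] and by Visser [4]. Three matters remain open in [2]. Finite size corrections are assumed to be harmless. The multiplier $\lambda$ is external, so Zipf's law is only one special point. Finally, there is no precise criterion for the weights $\Omega$ which lead to that law.

The finite problem was later posed in the theory of inference. Marsili, Mastromatteo and Roudi [5] asked for the samples of maximal "relevance" at a given "resolution", which is an entropy maximization over integer partitions at fixed mean logarithm. They obtained an upper bound by making the occupation numbers real. Haimovici and Marsili [6] added a lower bound by making them Poisson variables. Cubero et al. [7] describe the integer maximization as one which cannot be performed analytically. In this literature, reviewed in [8], Zipf's law is again assigned to one distinguished point.

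We solve the integer problem here and settle the three matters above.

- Theorem 1 replaces (1) by a statement valid for every finite system and every non-decreasing $\Omega$, with an explicit error.
- Theorem 2 gives a necessary and sufficient condition on $\Omega$ for Zipf's law, and shows that the law then occupies a whole phase.
- Theorem 3 solves the Cities model of [2], and the problem of [5–7], in all regimes.

Some ingredients are borrowed. Splitting $m\ln m$ into its increments was used by Böcherer and Geiger [9] to approximate a given distribution by one with rational probabilities. Multipliers and fractional relaxations for integer allocation are classical [10, 11]. Corominas-Murtra and Solé [12] observed that a power law whose entropy is a fixed fraction of the maximal one must have exponent close to one, and a plateau of the exponent was noticed in the real valued approximation of [5]. In what follows neither a power law nor a cutoff is assumed. Both are derived.

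## 2. Fixed "internal order" in a finite system (The Model)

A Country consists of Cities, and a City consists of agents. A *configuration* is a sequence of non-negative integers $m_k$, the numbers of Cities with $k=1,2,\dots$ agents. Averages can be taken over Cities ($a=0$), as in [2], or over agents ($a=1$), as in [5]. We treat both together:

$$\sum_k k^a m_k=N,\qquad q_k=\frac{k^am_k}{N},\qquad \langle f\rangle=\sum_kq_kf_k,\qquad H=-\sum_kq_k\ln q_k .\tag{2}$$

Thus $N\ge2$ is the number of Cities if $a=0$, and the total population if $a=1$.

A City of size $k$ has statistical weight $\Omega(k)$, which is non-decreasing and normalized so that $\Omega(1)=1$. Its Boltzmann entropy is $s_k=\ln\Omega(k)$. Given $S\ge0$, a configuration is *admissible* if

$$\langle s\rangle\le S.\tag{3}$$

We seek the largest entropy $H_{\max}$ of an admissible configuration. The version in which $\langle s\rangle$ is also bounded from below is treated in Section 4.

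Let $R$ be the least integer with $\sum_{k\le R}k^a>N$, and put

$$A=1+a,\qquad P=N^{1/A},\qquad L=\ln P,\qquad \Delta=\frac{2R^a(1+\ln N)}{N}.\tag{4}$$

Then $R\le3P$ and $\Delta=O(\ln N/P)$. An admissible configuration is *nearly optimal* if $H\ge H_{\max}-2\Delta$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

## 3. Formulation

From (2) we have $H=\ln N-J$, where

$$J=V+\langle g\rangle,\qquad V=\frac1N\sum_kk^am_k\ln m_k,\qquad g_k=a\ln k.\tag{5}$$

In minimizing $J$ we shall use only that $0=g_1\le g_2\le\cdots$. The choice $g=0$ will be needed later.

**The staircase.** Define

$$b_j=\frac{j^j}{(j-1)^{j-1}}=1,\ 4,\ \tfrac{27}{4},\dots,\qquad\text{so that}\quad m\ln m=\sum_{j\le m}\ln b_j .$$

Since $\ln b_j=\int_{j-1}^j(1+\ln t)\,dt$, the $b_j$ increase strictly, $e(j-1)<b_j<ej$, and $b_j\ge j$. For $y>0$ put

$$n(y)=\#\{j:b_j\le y\},\qquad \psi(y)=\sum_{j\le n(y)}\ln\frac y{b_j}=\max_{m=0,1,\dots}m\ln\frac ym .$$

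Both $n(y)$ and its left limit $n(y-)$ are at most $y$ and differ from $y/e$ by at most 1. The loss caused by choosing $m$ instead of $n(y)$ is

$$\Gamma(m,y)=\psi(y)-m\ln\frac ym=\sum_{\min(m,n(y))<j\le\max(m,n(y))}\Big|\ln\frac{b_j}{y}\Big| .\tag{6}$$

Let $x=y/e$ and $d(m,x)=m\ln(m/x)-m+x$, so that $m\ln(y/m)=x-d(m,x)$. The inequality $\ln t\le t-1$ gives

$$(\sqrt m-\sqrt x)^2\le d(m,x)\le(m-x)^2/x.$$

Trying $m=0$ and the integer nearest to $x$ shows that $\min_md\le\min(x,1/(4x))\le1/2$. Hence

$$x-\tfrac12\le\psi(y)\le x,\qquad \Gamma(m,y)\ge(\sqrt m-\sqrt x)^2-\tfrac12 .\tag{7}$$

**The Lagrangian.** For $\lambda\ge0$ and $T>0$ put

$$y_k=Te^{-g_k-\lambda s_k},\qquad x_k=\frac{y_k}e,\qquad \Lambda(\lambda,T)=\ln T-\lambda S-\frac1N\sum_kk^a\psi(y_k).$$

When $\Lambda$ is finite, substitution in (5) gives, for every configuration,

$$J=\Lambda(\lambda,T)+\lambda(S-\langle s\rangle)+\frac1N\sum_kk^a\,\Gamma(m_k,y_k).\tag{8}$$

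So $J\ge\Lambda$ on admissible configurations. We now show that suitable multipliers make this bound nearly exact.

Think of a configuration as filling the cells $(k,j)$ with $j\le m_k$, each cell having mass $k^a$. Allow fractional fillings $0\le z_{kj}\le1$ in the box $k\le R$, $j\le N+1$, and consider the linear program

$$\text{minimize }\ \frac1N\sum k^az_{kj}(\ln b_j+g_k)\quad\text{subject to}\quad\sum k^az_{kj}=N,\quad\sum k^as_kz_{kj}\le NS.$$

It is feasible, since the column $k=1$ alone can carry the mass. Take an optimal vertex $z$, with value $J_*$. There are only two restrictions, so at most two of its entries are fractional. Linear programming duality supplies $\lambda\ge0$ and $T>0$ with these properties:

- $z_{kj}=1$ if $b_j<y_k$, and $z_{kj}=0$ if $b_j>y_k$;
- the second restriction is an equality if $\lambda>0$.

The first row and the first column of the box each weigh more than $N$, so neither is full. Some cell is occupied, and $y_k$ is non-increasing. Therefore

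$$y_R\le1,\qquad 1\le T=y_1\le b_{N+1}<e(N+1).\tag{9}$$

In particular, no cell outside the box has $b_j<y_k$.

Now insert $\ln b_j+g_k=\ln(b_j/y_k)+\ln T-\lambda s_k$ in the objective. For arbitrary multipliers this gives $J_*\ge\Lambda$, and for the multipliers just found it gives equality. Thus $J_*=\max\Lambda$. The column heights $\bar m_k=\sum_jz_{kj}$ vanish for $k>R$ and satisfy

$$n(y_k-)\le\bar m_k\le n(y_k),\qquad |\bar m_k-x_k|\le1,\qquad \bar m_k\le y_k .\tag{10}$$

To return to integers, empty the fractional cells with $k\ge2$ and put their mass, at most $2R^a$, on top of the first column. The result is a configuration, and $\langle s\rangle$ has not increased. The removed cells had non-negative cost, and the added mass costs at most $\ln b_N<1+\ln N$ per unit. So this configuration has $J\le J_*+\Delta$. Together with (7) and (8), this proves the following.

**Theorem 1.** *Let $s$ and $g$ be non-decreasing with $s_1=g_1=0$. Let $N\ge2$ and $S\ge0$, and let $\lambda,T$ be the multipliers above.*

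*(i) The minimum of $J$ over admissible configurations lies in $[J_*,J_*+\Delta]$. In particular, for $g_k=a\ln k$,*

$$0\le\min_{\lambda'\ge0,\,T'>0}\Big[\ln\frac N{T'}+\lambda' S+\frac1N\sum_kk^a\,\psi\Big(\frac{T'}{k^a\,\Omega(k)^{\lambda'}}\Big)\Big]-H_{\max}\le\Delta .\tag{11}$$

*(ii) Every admissible configuration with $J\le J_*+\delta$ satisfies*

$$\lambda(S-\langle s\rangle)\le\delta,\qquad\sum_kk^a\Gamma(m_k,y_k)\le N\delta,\qquad(\sqrt{m_k}-\sqrt{x_k})^2\le\frac12+\frac{N\delta}{k^a}\quad\text{for all }k.\tag{12}$$

*(iii) If, for any pair of multipliers, the staircase $m_k=n(y_k)$ has mass $N$, then it is an exact minimizer of $J$ when $S$ equals its own mean $\langle s\rangle$.*

For nearly optimal configurations $\delta=O(\Delta)$, so $N\delta=O(P^a\ln N)$. The last inequality in (12) then gives

$$\frac{m_k}{x_k}\to1\quad\text{uniformly over those }k\le P\text{ for which}\quad\frac{k^a\max(m_k,x_k)}{P^a\ln N}\to\infty .\tag{13}$$

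For $g_k=a\ln k$ we have $k^ax_k\propto\Omega(k)^{-\lambda}$. So (1) is correct size by size, for $k\le P$, wherever $q_k\gg\ln N/P$.

**Nearly optimal configurations are typical.** Let $a=1$. Define a *register* as a list which gives, for each of the $N$ labelled agents, the size of that agent's City. A configuration has $N!/\prod_k(km_k)!$ registers. This number lies between $(N+1)^{-r}e^{NH}$ and $e^{NH}$, where $r\le\sqrt{2N}$ is the number of occupied sizes [13, Theorem 11.1.3]. There are fewer than $e^{\pi\sqrt{2N/3}}$ configurations [14, Theorem 14.5], and $R\ge\sqrt N$. Among admissible registers, the fraction which are not nearly optimal is therefore at most

$$\exp\big(\pi\sqrt{2N/3}+\sqrt{2N}\ln(N+1)-2N\Delta\big)\le N^{-2\sqrt N}.$$

**Which weights give Zipf's law?** Take $g_k=a\ln k$. Call a sequence of configurations, one for each $N$, *critical* if for every $\eta>0$

$$m_k=N^{1+o(1)}k^{-A}\qquad\text{uniformly for }k\le P^{1-\eta}.$$

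For $a=1$ this is Zipf's law, $m_k\propto k^{-2}$. Put $f(t)=\ln\Omega(\lfloor e^t\rfloor)$.

**Theorem 2.** *The following are equivalent.*

*(a) $f$ is regularly varying of index one. That is, $f(t)>0$ for large $t$, and $f(\gamma t)/f(t)\to\gamma$ as $t\to\infty$ for every $\gamma>0$.*

*(b) For every $\theta\in(0,1)$, with $S=\theta f(L)$, every sequence of nearly optimal configurations is critical.*

*(c) For some choice of $S=S_N$, some sequence of nearly optimal configurations is critical.*

*Proof.* Assume (a). Since $f$ is monotone, $f(tL)/f(L)\to t$ uniformly on $[0,2]$. With $\nu=\lambda f(L)/L$ we therefore have

$$\lambda s_k=\nu\,(\ln k+o(L))\qquad\text{uniformly for }k\le R.$$

Suppose that $\nu\ge1+\eta$ along a subsequence. By (9) and (10), $k^a\bar m_k/N\le k^{-1-\eta}P^{o(1)}$. The sizes above $P^{\theta/2}$ then carry a vanishing fraction of the mass, so the mean of $s$ in the optimal filling is at most $(\theta/2+o(1))f(L)$. But $\lambda>0$ forces this mean to equal $S$. Hence $\limsup\nu\le1$.

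Next fix $t\in(\theta,1)$. By Markov's inequality the sizes above $P^t$ carry a fraction at most $\theta/t+o(1)$ of the mass. Hence, by (10),

$$N\asymp\sum_{k\le P^t}k^a\bar m_k=\frac Te\sum_{k\le P^t}e^{-\lambda s_k}+O(N^t).$$

It follows that $N=TP^{\,t\max(1-\nu,0)+o(1)}$. Using two different values of $t$, we get $\nu\to1$ and $T=N^{1+o(1)}$. Thus $x_k=N^{1+o(1)}k^{-A}$, and (13) gives (b).

Clearly (b) implies (c). Assume (c). Then (13) applies to all $k\le P^{1-\eta}$, and so

$$\lambda s_k=\ln(x_1/x_k)-a\ln k=\ln k+o(L).$$

That is, $\lambda f(tL)=tL+o(L)$ locally uniformly for $0\le t<1$. Given a large real $t'$, choose $N=\lceil e^{2At'}\rceil$, so that $t'/L\to1/2$. We obtain $f(\gamma t')/f(t')\to\gamma$ for $0<\gamma<1$, and by inversion for all $\gamma>0$. ∎

Condition (a) holds for every $\Omega(k)=k^{\gamma+o(1)}$ with $\gamma>0$, and also for weights growing like $k^{\ln\ln k}$. It fails for $e^{k^\gamma}$, for $e^{(\ln k)^2}$ and for powers of $\ln k$. For those weights no choice of $S$ produces critical configurations.

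## 4. Example of Application, the Phase Diagram of the Cities Model

In the toy model of [2] a City chooses $c$ links among its $k(k-1)/2$ pairs of agents. The resulting binomial weight, taken to be 1 where it vanishes, satisfies Theorem 2 for every $c\ge1$. To get sharper results we adopt the large $k$ form used in [2], $\Omega(k)=k^{2c}$. Then $c$ only sets the unit of $S$, and the restricted quantity is $\langle\ln k\rangle$.

We now fix this mean from both sides. In this section *admissible* means

$$u-\Delta\le\langle\ln k\rangle\le u,$$

where $u>0$, and $u\le\ln N$ if $a=1$. Let $H_N(u)$ be the maximal entropy. Nearly optimal configurations are the admissible ones within $2\Delta$ of it.

**Reduction to Theorem 1.** We have $H=\ln N-a\langle\ln k\rangle-V$, so we apply Theorem 1 with $g=0$, $s_k=\ln k$ and $S=u$. Write $\mu$ for the multiplier, so that $y_k=Tk^{-\mu}$.

The theorem gives a configuration with $V\le J_*+\Delta$ and $\langle\ln k\rangle\le u$. If its mean is too small, repeat the following move. For $a=1$, transfer an agent from a smallest City to another City of largest size. For $a=0$, enlarge a largest City by one agent.

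Each altered City disappears or takes a previously unoccupied size, so $V$ does not increase. Each move raises $\langle\ln k\rangle$ by at most $(1+\ln N)/N\le\Delta$, and the mean eventually reaches $\ln N$ (for $a=1$) or diverges (for $a=0$). So the moves lead to an admissible configuration, and

$$|H_N(u)-(\ln N-au-J_*)|\le\Delta .\tag{14}$$

Nearly optimal configurations have $V\le J_*+4\Delta$, so (12) and (13) apply to them.

If $\mu=0$, then (9) gives $T=1$ and the filling lies in the first row. Its mean is smallest when that row is filled from the left, which gives

$$u\ge L+\xi_0+o(1),\qquad \xi_0=\frac{\ln A-1}A.$$

So $\mu>0$ for large $N$ whenever $\limsup(u-L)<\xi_0$.

**Counting.** For $\mu>0$ define

$$K=T^{1/\mu}\in[1,R],\qquad\ell=\ln K,\qquad\nu=\mu-a,\qquad\varepsilon=\nu-1>-2,\qquad Z_\nu(X)=\sum_{k\le X}k^{-\nu},$$

$$W=\sum_{k\le K}\frac1k\Big(\frac Kk\Big)^{\varepsilon}=K^\varepsilon Z_\nu(K),\qquad W_1=\sum_{k\le K}\frac1k\Big(\frac Kk\Big)^{\varepsilon}\ln\frac Kk,\qquad\Psi=\sum_kk^a\psi(y_k).$$

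Now $y_k=(K/k)^\mu$, no cell beyond $K$ is filled, and the mean of $\ln k$ in the filling equals $u$. Both $\sum_{k\le K}k^a$ and $\sum_{k\le K}k^a\ln(K/k)$ are at most $K^A$. So (7) and (10) give

$$N=K^A\Big(\frac We+O(1)\Big),\qquad\Psi=K^A\Big(\frac We+O(1)\Big),\qquad N(\ell-u)=K^A\Big(\frac{W_1}e+O(1)\Big).\tag{15}$$

If $\varepsilon\ge0$, then $W\ge\ell$ and $W_1\le\ell W\le W^2$. If $\varepsilon<0$, group the terms according to $i=\lfloor\ln(K/k)\rfloor$. The sum of $1/k$ over each group is $\asymp1$, so

$$W\asymp\sum_{0\le i\le\ell}e^{\varepsilon i}\asymp\min\Big(1+\ell,\frac1{|\varepsilon|}\Big),\qquad W_1=O\Big(\sum_{0\le i\le\ell}(i+1)e^{\varepsilon i}\Big)=O(W^2).\tag{16}$$

Since $K\le3P$, (15) also gives $N\asymp K^A(1+W)$. Writing $D=L-u$, we conclude that

$$L-\ell=\frac{\ln(1+W)}A+O(1),\qquad\frac{\ln(1+W)}A-O(1)\le D\le O(1+W).\tag{17}$$

The answer involves a second partition function, built from the heights of the steps. For $\beta>1$ put

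$$B(\beta)=\sum_{j\ge1}b_j^{-\beta},\qquad E(\beta)=-\frac{B'(\beta)}{B(\beta)},\qquad\sigma(\beta)=\ln B(\beta)+\beta E(\beta).$$

Here $\sigma$ is the entropy of the distribution $b_j^{-\beta}/B(\beta)$. It decreases strictly from $\infty$ to $0$.

**Theorem 3.** *Let $N\to\infty$. If $D=L-u\to\infty$, then*

$$H_N(u)=\min_{\nu'}\big[\nu'u+\ln Z_{\nu'}(P)\big]+O\Big(\frac{\ln D}D\Big).\tag{18}$$

*Moreover there are four phases. The statements about $m_k$ and $q_k$ hold for all nearly optimal configurations.*

*I. (Tunable power law.) Let $u$ be fixed, and let $\nu_0>1$ solve $-\zeta'(\nu_0)/\zeta(\nu_0)=u$. Then $H_N\to\nu_0u+\ln\zeta(\nu_0)$, and $q_k\to k^{-\nu_0}/\zeta(\nu_0)$ for each $k$.*

*II. (Zipf phase.) Let $u/L\to\theta\in(0,1)$. Let $\phi(t)=\tau e^{-\tau t}/(1-e^{-\tau})$ be the density on $[0,1]$ with mean $\theta$, read as $\phi=1$ at $\tau=0$. Let $h(\theta)=\tau\theta+\ln[(1-e^{-\tau})/\tau]$ be its entropy. Then*

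$$H_N=u+\ln L+h(\theta)+o(1),\qquad \mu=A+\frac{\tau+o(1)}L,\qquad K\asymp\Big(\frac N{\ln N}\Big)^{1/A},$$

$$m_k=(1+o(1))\,\frac{N}{L\,k^{A}}\;\phi\Big(\frac{\ln k}L\Big)\qquad\text{uniformly for }k=o(P/L^2).\tag{19}$$

*III. (Staircase.) Let $u-L\to\xi<\xi_0$, and let $\beta$ solve $\sigma(\beta)=A(\xi_0-\xi)$. Then*

$$H_N=\ln N-au-E(\beta)+o(1),\qquad\mu\to\frac A\beta,\qquad K\sim\Big(\frac{AN}{B(\beta)}\Big)^{1/A}.$$

*For each $\eta>0$, $m_k$ equals $n((K/k)^\mu)$ exactly, for all but $O(\sqrt K\ln N)$ of the sizes $k\ge\eta K$.*

*IV. (Saturation.) If $\liminf(u-L)\ge\xi_0$, then $H_N=\ln N-au+o(1)$.*

*Proof of (18).* By (17), $1/W=O(1/D)$. By (15),

$$\frac\Psi N=1+O(1/W),\qquad \frac{eN}T=Z_\nu(K)\,(1+O(1/W)).\tag{20}$$

Therefore

$$\ln N-au-J_*=\ln\frac NT+\nu u+\frac\Psi N=\nu u+\ln Z_\nu(K)+O(1/W).$$

Put $\varepsilon_-=\max(-\varepsilon,0)$, which is $O(1/W)$ by (16). By (17), $0\le L-\ell=O(\ln W)$. Bounding the terms with $K<k\le P$, we get

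$$0\le\frac{Z_\nu(P)}{Z_\nu(K)}-1\le\frac{(1+L-\ell)\,e^{\varepsilon_-(L-\ell)}}{W}=O\Big(\frac{\ln W}W\Big).\tag{21}$$

Let $F(\nu')=\nu'u+\ln Z_{\nu'}(P)$. With (14), we have shown that $H_N=F(\nu)+O(\ln D/D)$.

For the opposite bound let $\nu'$ minimize $F$. Under the weights $k^{-\nu'}$ on $k\le P$, the mean of $\ln(P/k)$ equals $D$. This mean is at most 2 when $\nu'\le0$, so $\nu'>0$. The bound $W_1=O(W^2)$, applied with $P,\nu'$ in place of $K,\nu$, shows that $P^{\nu'-1}Z_{\nu'}(P)\ge e$ for large $D$.

Take the multipliers $\mu'=\nu'+a$ and $T'=eN/Z_{\nu'}(P)$. Then $T'k^{-\mu'}\le1$ for $k\ge P$, so (7) gives $\sum_kk^a\psi(T'k^{-\mu'})\le N$. Hence $J_*\ge\ln T'-\mu'u-1$, and (14) gives $H_N\le F(\nu')+\Delta$. This proves (18). It also shows that $F(\nu)=\min F+o(1)$.

*Phases I and II.* The function $F$ is convex. In Phase I it converges pointwise on $(1,\infty)$ to $\nu'u+\ln\zeta(\nu')$. In Phase II, for every fixed $\tau'$,

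$$F(1+\tau'/L)-u-\ln L\to\tau'\theta+\ln\frac{1-e^{-\tau'}}{\tau'} .$$

These limits are strictly convex, with minima at $\nu_0$ and at $\tau$ respectively. By convexity the minimal values converge, and so do the approximate minimizers. Thus $\nu\to\nu_0$ in Phase I and $L(\nu-1)\to\tau$ in Phase II.

By (20) and (21), $k^ax_k=(1+o(1))Nk^{-\nu}/Z_\nu(P)$. The statements on $q_k$ and $m_k$ now follow from (13). In Phase II we have $W=K^\varepsilon Z_\nu(K)\asymp L$, which gives the order of $K$.

*Phase III.* By (17), $W$ is bounded and $K\asymp P$. Since $W\ge\ell$ for $\varepsilon\ge0$, (16) shows that $\varepsilon\le-\varepsilon_0$ for some constant $\varepsilon_0\in(0,1)$. Pass to a subsequence on which $\mu\to A/\beta$, with $1<\beta\le\infty$.

Write $v=k/K$. Both $v^a\bar m_k$ and $v^a\psi(y_k)$ are at most $v^{-1+\varepsilon_0}$, so the sums over $k$ converge to integrals by dominated convergence. For finite $\beta$, row $j$ occupies $0<v<v_j=b_j^{-\beta/A}$ in the limit, and

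$$\frac N{K^A}\to\sum_j\int_0^{v_j}v^a\,dv=\frac BA,\qquad\frac{N(\ell-u)}{K^A}\to\sum_j\int_0^{v_j}v^a\ln\frac1v\,dv=\frac{B(1+\beta E)}{A^2},$$

$$\frac\Psi{K^A}\to\frac A\beta\sum_j\int_0^{v_j}v^a\ln\frac{v_j}v\,dv=\frac B{A\beta}.$$

The first two limits give $u-L\to\xi_0-\sigma(\beta)/A$. If $\beta=\infty$, only the first row survives and they give $u-L\to\xi_0$, which is excluded. So $\beta$ is the stated root, and the whole sequence converges. Also

$$J_*=\mu(\ell-u)-\Psi/N\to E(\beta),$$

and (14) gives $H_N$.

For $k\ge\eta K$ only boundedly many $j$ can have $|\ln(b_j/y_k)|<K^{-1/2}$, and each does so for $O(\sqrt K)$ sizes. At any other $k\ge\eta K$, a value $m_k\ne n(y_k)$ contributes at least $(\eta K)^aK^{-1/2}$ to the sum in (12), by (6). That sum is $O(K^a\ln N)$, so there are $O(\sqrt K\ln N)$ such sizes.

*Phase IV.* The value $J_*$ is non-negative and non-increasing in $u$, and $E(\beta)\to0$ as $\xi\uparrow\xi_0$. So Phase III implies $J_*\to0$. ∎

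**Interpretation for $a=1$.** Let $k\to\infty$ with $k=o(P/L^3)$ in Phase II. Sum (19) from $k$ up to some $X$ with $kL\ll X\ll P/L^2$, and note that at most $N/X$ Cities are larger than $X$. The number of Cities of size at least $k$ then satisfies

$$\text{rank}(k)\cdot k=(1+o(1))\,\frac{2N}{\ln N}\,\phi\Big(\frac{2\ln k}{\ln N}\Big).$$

The factor $\phi$ stays between two positive constants, so this is Zipf's rank rule. It holds for every $\theta\in(0,1)$ and every $c$. The "internal order" changes only the slowly varying factor.

In the language of [5–8], $H$ is the relevance and $\ln N-\langle\ln k\rangle$ is the resolution. Theorem 3 corrects the real valued picture in three ways.

1. By (18), the effective range of sizes is $\sqrt N$ rather than $N$. In Phase II the real valued bound is $u+\ln 2L+h(\theta/2)+o(1)$. It exceeds the true maximum by $\ln2+h(\theta/2)-h(\theta)>0$ in the limit.
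2. Zipf's exponent holds at every resolution $\rho\ln N$ with $1/2<\rho<1$. The pure law $\phi=1$ occurs at $\rho=3/4$, whereas the real valued solution puts it at $\rho=1/2$.
3. In Phase III, $d\sigma=\beta\,dE$, so the limiting curve has slope $\mu-1$ as a function of $\xi$. Its peak is at $\mu=1$, where the staircase follows $1/k$. The most relevant sample overall therefore does not obey Zipf's law.

## 5. Discussion

The exponent of the Zipf phase depends on how averages are taken. Averaging over agents, at a fixed population, gives $m_k\propto k^{-2}$. Averaging over a fixed number of Cities, as in [2], gives a phase with $m_k\propto k^{-1}$. In that case Zipf's law remains one point of Phase I. Our typicality argument is likewise specific to the agent average and to the counting of registers.

The mean Boltzmann entropy is still an external parameter. What has been removed is the need to tune it, since any fixed fraction of $f(L)$ gives the same exponent. The approach to that exponent is logarithmic, and Theorem 3 identifies the correction $\tau/L$.

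The principle also excludes very large Cities. In Phase II with $a=1$, a City of size $k\ge eK$ contributes at least $\mu k$ to the sum in (12). Hence no City of a nearly optimal Country is larger than $O(\sqrt N\ln N)$. Cities which hold a finite fraction of a large population would need some further mechanism. We have made no comparison with data.

## 6. Conclusions

The maximum entropy problem at a given mean Boltzmann entropy can be solved without giving up integer occupation numbers. Its solution is a staircase with steps at the numbers $j^j/(j-1)^{j-1}$, and it reduces to the power law (1) where the occupation numbers are large.

Integrality limits the effective range of sizes to the square root of the population. Within that range Zipf's law is a phase of the theory, and it appears exactly when $\ln\Omega(e^t)$ is regularly varying of index one.
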